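\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\title{A Surface Fibration in Real Hyperbolic Dimension Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Certain complex hyperbolic surfaces become surface bundles once a totally geodesic divisor is removed. We show that the same phenomenon occurs in real hyperbolic geometry. There is a finite volume hyperbolic $5$-manifold $M$ containing a totally geodesic $3$-manifold $S$ such that a finite cover of $M\setminus S$ is a surface bundle over a hyperbolic $3$-manifold. The bundle is obtained from that of Kent and Leininger by adding one puncture and passing to a cover. As a consequence, a locally $\mathrm{CAT}(-1)$ ramified cover of $M$ has a fundamental group that maps onto a closed hyperbolic $3$-manifold group with infinite, finitely generated kernel. All verifications are done by hand. We do not decide whether a hyperbolic manifold of dimension greater than three can itself be a surface bundle.
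\end{abstract}

\section{Introduction}

Finite volume hyperbolic $3$-manifolds are virtually surface bundles. In higher dimension, it is an old problem whether real hyperbolic geometry is compatible with a fibration whose fibres are surfaces. For closed $4$-manifolds the answer is expected to be negative, see~\cite{Reid}.

In complex hyperbolic geometry such fibrations exist after drilling. Hirzebruch's example~\cite{Hirzebruch} is the complement of four elliptic curves in a blown-up abelian surface. Removing the exceptional curve, which is totally geodesic, leaves a bundle of punctured tori over a punctured torus. Livn\'e's compact examples~\cite{Livne} have singular fibrations over curves. These give finitely generated normal subgroups whose quotient is a Fuchsian group~\cite{Kapovich}. All of these fibrations are holomorphic, a tool which is not available in the real case.

The aim of this paper is to settle the drilled version of the real problem. We construct a hyperbolic cone $5$-manifold $Y$, with smooth totally geodesic singular locus $B$, and a fibre bundle
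\[
 p_0\colon\ Y\setminus B\longrightarrow\cG
\]
over the Gieseking manifold, whose fibre is a torus with four punctures. The cone angle of $Y$ is $4\pi/3$. Passing to the quotient by a group of involutions halves this angle, and pulling back to a cover with ramification index three then removes the singularity. In this way we transfer the fibration to a finite cover of the complement of a totally geodesic submanifold in a smooth hyperbolic manifold.

This falls short of the undrilled problem, which remains open. Our construction needs both the removal of the submanifold and the subsequent finite cover.

\subsection{Structure of the manuscript}

Section~\ref{sec:general} collects two facts about gluing polytopes. In Section~\ref{sec:proj} we define the spaces involved, the fibration and the ramified cover. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:coords} contains the computations, which concern a single polytope with ten vertices. In Section~\ref{sec:geom} we use them to decompose $Y$ into two cross-polytopes, and we finish the proofs in Section~\ref{sec:final}.

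\subsection{Related work}

Italiano, Martelli and Migliorini~\cite{IMM} found the first hyperbolic $5$-manifolds that fibre over the circle. Martelli~\cite{Martelli} then described such a fibre as a triple ramified cover of a dihedral quotient of a $4$-torus, with monodromy induced by the golden ratio. This is the closest earlier work. The definition of the space $X$ below, its hyperbolicity and the role of cross-polytopes should be credited to it. We include a direct proof of hyperbolicity because we need the exact position of the singular locus, and no result of~\cite{IMM,Martelli} is assumed. What we add is the fibration over a $3$-manifold and its consequences.

Kent and Leininger~\cite{KL} constructed a bundle of thrice-punctured tori over the figure-eight knot complement, and deduced the existence of atoroidal surface bundles over surfaces. Remark~\ref{rmk:KL} identifies their bundle with ours, up to one puncture. Thus the constructions of~\cite{KL} and~\cite{Martelli} describe the same object, up to ramified covers.

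The layering in Section~\ref{sec:geom} follows the idea of the triangulations of punctured torus bundles by Floyd and Hatcher~\cite{FH}. The triangulations in Lemma~\ref{lem:tri} are the classical ones of the hypersimplex, see~\cite{LP}.

\subsection{A note about notation}

The indices $i$, $j$, $k$ of coordinates and vertices are taken modulo $5$, while $n$ and $m$ are integers. A \emph{facet} of a polytope is a face of codimension one, and a \emph{ridge} is a face of codimension two. We write $e_0,\dots,e_4$ for the standard basis of $\R^5$, and $T^2=\R^2/\Z^2$. Manifolds need not be orientable.

\section{General aspects about ideal cross-polytopes}\label{sec:general}

We use the Klein model of $\Hy^5$. Let $C$ be the polytope $\{\sum|y_i|\le1\}$ with its ten vertices $\pm e_i$ removed. This is the \emph{regular ideal cross-polytope}. Signed permutations of the coordinates are hyperbolic isometries. Hence every affine bijection between two proper faces of $C$ is the restriction of an isometry of $C$.

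\begin{Lemma}\label{lem:angle}
The dihedral angles of $C$ are equal to $2\pi/3$.
\end{Lemma}

\begin{proof}
The facet $\varepsilon\cdot y=1$, with $\varepsilon\in\{\pm1\}^5$, has outward Lorentzian normal $(\varepsilon,1)$, of square norm $4$. For adjacent facets the product of the normals is $3-1=2$. The cosine of the dihedral angle is therefore $-2/4$.
\end{proof}

The following local statement is standard, cf.~\cite{ThurstonNotes}.

\begin{Lemma}\label{lem:glue}
Let $U$ be a PL manifold without boundary, of dimension $d\ge2$, which is locally obtained by gluing finitely many hyperbolic (resp.\ spherical) convex polytopes by isometries of their facets. If the total angle around every ridge is $2\pi$, then $U$ is a hyperbolic (resp.\ spherical) manifold.
\end{Lemma}

\begin{proof}
We argue by induction on $d$, the case $d=2$ being the hypothesis. For $d\ge3$, the link of a point is a PL sphere of dimension $d-1$, glued from spherical polytopes with total angle $2\pi$ around each ridge. By induction it is a closed spherical manifold. It is simply connected, so it is the round sphere. A neighbourhood of the point is a cone over this link, hence a standard ball.
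\end{proof}

\section{The five projections}\label{sec:proj}

Let
\[
 V=\Big\{x\in\R^5:\ \sum x_i=0\Big\},\qquad \Lambda=V\cap\Z^5,\qquad T=V/\Lambda .
\]
Let $\zeta$ be the shift $e_i\mapsto e_{i+1}$, and put $\theta=\zeta+\zeta^{-1}$. On $V$ we have $1+\zeta+\dots+\zeta^4=0$, so that
\begin{equation}\label{eq:theta}
 \theta^{-1}=1+\theta=-\big(\zeta^2+\zeta^{-2}\big).
\end{equation}
In particular $\theta$ is an automorphism of $\Lambda$ and of $T$. Define
\[
 p_j(x)=\big(x_j,(\theta x)_j\big)=(x_j,\ x_{j-1}+x_{j+1}).
\]
These maps induce homomorphisms $p_j\colon T\to T^2$. By~\eqref{eq:theta},
\[
 p_j\circ\theta=A\circ p_j,\qquad A=\begin{pmatrix}0&1\\1&-1\end{pmatrix},\qquad A^{-2}=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]

\begin{Lemma}\label{lem:unimod}
For $j\ne k$, the map $(p_j,p_k)\colon T\to T^2\times T^2$ is an isomorphism.
\end{Lemma}

\begin{proof}
The group $\operatorname{Hom}(\Lambda,\Z)$ has rank $4$ and is generated by the coordinates. It is thus enough to express each coordinate as an integral combination of the four components of $(p_j,p_k)$. Using $\zeta$, we may assume that $\{j,k\}$ is $\{0,1\}$ or $\{0,2\}$. In the first case the components are $x_0$, $x_4+x_1$, $x_1$, $x_0+x_2$. They give $x_4$ and $x_2$, and then $x_3$ because $\sum x_i=0$. In the second case they are $x_0$, $x_4+x_1$, $x_2$, $x_1+x_3$. The first three give $x_3$, and then we obtain $x_1$ and $x_4$.
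\end{proof}

Thus the kernels $T_j=\ker p_j\subset T$ are five $2$-tori, any two of which meet only at $0$. We denote by $\Pi_j\subset V$ the preimage of $T_j$, and put $\Pi=\bigcup\Pi_j$.

\subsection{The fibration}

\begin{Definition}\label{def:Y}
Let $Y$ be the quotient of $(T\setminus0)\times\R$ by $(x,t)\mapsto(\theta x,t-1)$. Let $B_j\subset Y$ be the image of $(T_j\setminus0)\times\R$, and let $B=B_0\sqcup\dots\sqcup B_4$. Let $\cG$ be the quotient of $(T^2\setminus0)\times\R$ by $(u,t)\mapsto(Au,t-1)$.
\end{Definition}

The manifold $\cG$ is the Gieseking manifold. It is hyperbolic, and its orientation cover is the figure-eight knot complement.

\begin{Proposition}\label{prop:bundle}
The map $(x,t)\mapsto(p_0(x),t)$ induces a torus bundle $Y\setminus B_0\to\cG$, of which $B_1,\dots,B_4$ are disjoint sections. Hence $Y\setminus B\to\cG$ is a fibre bundle whose fibre is a torus with four punctures.
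\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:unimod}, the map $p_0\colon T\setminus T_0\to T^2\setminus0$ is a trivial torus bundle, and it maps $T_k\setminus0$ diffeomorphically onto $T^2\setminus0$ for $k\ne0$. Everything is equivariant with respect to $\theta$ and $A$. The complement of finitely many disjoint smooth sections of a smooth bundle is again a bundle.
\end{proof}

\begin{Remark}\label{rmk:KL}
In the coordinates $u=p_0$, $z=p_1$, the relation $p_{j-1}+p_{j+1}=Ap_j$ shows that the four punctures are
\[
 z=0,\qquad z=A^{-1}u,\qquad z=-u,\qquad z=Au .
\]
If we forget the third one and put $v=Au$, we get the configuration $\{0,v,A^{-2}v\}$ used in~\cite{KL}.
\end{Remark}

\subsection{The ramified cover}

Define involutions of $V$ by $(s_jx)_i=-x_{2j-i}$. They commute with $\theta$, and they generate a dihedral group $D$ of order $10$ whose rotations are the powers of $\zeta$. The fixed plane of $s_j$ is the kernel of $p_j$ on $V$, so $\Pi_j=\Lambda+\operatorname{Fix}(s_j)$.

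Let $\Lambda'=(1-\zeta)\Lambda$. This lattice has index $5$ in $\Lambda$, and it is the kernel of $x\mapsto\sum ix_i \bmod 5$. It follows that each $s_j$ acts trivially on $\Lambda/\Lambda'$. We put $G=\Lambda'\rtimes D$, a group of affine maps of $V$ normalized by $\theta$.

\begin{Lemma}\label{lem:stab}
Let $x\in V\setminus\Lambda$. If $x\notin\Pi$, the stabilizer of $x$ in $G$ is trivial. If $x\in\Pi_j$, it is generated by an involution with linear part $s_j$.
\end{Lemma}

\begin{proof}
For $\zeta^k\ne1$ we have $(1-\zeta^k)\Lambda=\Lambda'$. Hence an element of $G$ with linear part $\zeta^k$ has its unique fixed point in $\Lambda$. An element with linear part $s_j$ fixing $x$ exists exactly when $x-s_jx\in\Lambda'$. In that case $x_{j-1}+x_{j+1}$ and $x_{j-2}+x_{j+2}$ are integers. So is $x_j$, and thus $x\in\Pi_j$. Conversely, if $x\in v+\operatorname{Fix}(s_j)$ with $v\in\Lambda$, then $x-s_jx=v-s_jv\in\Lambda'$. Finally, $x$ lies in at most one $\Pi_j$ by Lemma~\ref{lem:unimod}.
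\end{proof}

\begin{Definition}\label{def:X}
Let $\Z$ act on $(V\setminus\Lambda)\times\R$ by $(x,t)\mapsto(\theta x,t-1)$. We define $Y'$ and $X$ as the quotients of this space by $\Lambda'\rtimes\Z$ and by $G\rtimes\Z$, respectively. We denote by $\Sigma\subset X$ the image of $(\Pi\setminus\Lambda)\times\R$.
\end{Definition}

We obtain a correspondence
\begin{equation}\label{eq:corr}
 Y\ \xleftarrow{\ 5:1\ }\ Y'\ \xrightarrow{\ 10:1\ }\ X .
\end{equation}
The left arrow is unramified. By Lemma~\ref{lem:stab}, the right arrow is ramified exactly over $\Sigma$, with index two. The preimages of $B$ and $\Sigma$ in $Y'$ coincide.

\section{Statement of the main results}\label{sec:main}

\begin{Theorem}\label{thm:A}
The manifold $Y$ carries a complete hyperbolic cone metric, obtained by gluing two regular ideal cross-polytopes. Its singular locus is $B$, which is totally geodesic and has cone angle $4\pi/3$. The regular locus $Y\setminus B$ is a bundle of four-punctured tori over the Gieseking manifold. Through~\eqref{eq:corr}, this metric makes $X$ a complete hyperbolic orbifold of finite volume, singular exactly along $\Sigma$, with cone angle $2\pi/3$.
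\end{Theorem}

\begin{Theorem}\label{thm:B}
There exist a complete hyperbolic $5$-manifold $M$ of finite volume and a properly embedded totally geodesic $3$-manifold $S\subset M$ with the following property. A connected cover of $M\setminus S$, of degree at most $10$, is a fibre bundle over a finite volume hyperbolic $3$-manifold, and the fibre is a punctured surface of finite type. In particular $\pi_1(M\setminus S)$ is virtually poly-free.
\end{Theorem}

The last result is a counterpart of Livn\'e's fibrations.

\begin{Theorem}\label{thm:C}
There is a finite cover $N\to M$, ramified with index two along the whole preimage of $S$ and unramified elsewhere, for which there is an exact sequence
\[
 1\longrightarrow K\longrightarrow\pi_1(N)\longrightarrow\pi_1(Q)\longrightarrow1 .
\]
Here $Q$ is a closed hyperbolic $3$-manifold, and $K$ is infinite and finitely generated. The manifold $N$ is complete, of finite volume and locally $\mathrm{CAT}(-1)$.
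\end{Theorem}

The proofs are completed in Section~\ref{sec:final}.

\section{Computations in coordinates}\label{sec:coords}

\subsection{A sequence of triangulations}

For $n\in\Z$, let $\cH_n$ be the family of hyperplanes of $V$ on which some coordinate of $\theta^nx$ equals a given integer. Let $\cD_n$ be the decomposition of $V$ cut out by $\cH_n$, and $\cT_n$ the one cut out by $\cH_n\cup\cH_{n+1}$. All of these are invariant under $\Lambda$, $D$ and $-1$, and $\theta$ lowers the index $n$ by one.

\begin{Lemma}\label{lem:parallel}
No hyperplane belongs to two different families $\cH_n$.
\end{Lemma}

\begin{proof}
The linear form $(\theta^nx)_i$ factors through $p_i$. By Lemma~\ref{lem:unimod}, it is not proportional to $(\theta^mx)_k$ when $k\ne i$. When $k=i$ and $m\ne n$, proportionality would give a rational eigenvalue of $A^{m-n}$, and there is none.
\end{proof}

The $4$-cells of $\cD_0$ are slices of unit cubes. They are integral translates of the polytopes $\Delta_r=\{x\in[0,1]^5:\sum x_i=r\}$, $1\le r\le4$. For $r=1,4$ these are simplices. For $r=2,3$ we call them \emph{big cells}, and we use the same term for the corresponding cells of $\cD_n$. There are two big cells modulo $\Lambda$, and they are exchanged by $-1$.

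It is therefore enough to study $\Delta=\Delta_2$. Its vertices are
\[
 a_j=e_{j-1}+e_{j+1},\qquad b_j=e_{j-2}+e_{j+2}.
\]
The facet $x_j=1$ is a tetrahedron, shared with a simplex of $\cD_0$. The facet $x_j=0$ is an octahedron, shared with another big cell. The three diagonals of this octahedron are
\[
 [a_j,b_j],\qquad[a_{j-2},a_{j+2}],\qquad[b_{j-1},b_{j+1}],
\]
and they have the same midpoint. We denote by $Q_j$ the square spanned by the last two. For $J\subset\Z/5$, put
\[
 \sigma_J=\{b_j:j\in J\}\cup\{a_j:j\notin J\}.
\]

\begin{Lemma}\label{lem:tri}
Each $\cT_n$ is a triangulation of $V$ with vertex set $\Lambda$. The simplices of $\cD_0$ are not subdivided in $\cT_{-1}$ or $\cT_0$. Inside $\Delta$:
\begin{enumerate}
\item the $4$-cells of $\cT_{-1}$ are spanned by the eleven $\sigma_J$ with $J$ of the form $\varnothing$, $\{j\}$ or $\{j,j+1\}$;
\item the $4$-cells of $\cT_0$ are spanned by the eleven $\sigma_J$ for which the complement of $J$ has the form $\varnothing$, $\{j\}$ or $\{j,j+2\}$.
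\end{enumerate}
Each of the ten remaining sets $\sigma_J$ consists of the vertices of some $Q_j$ together with $a_j$ or $b_j$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:theta}, the family $\cH_{-1}$ is given by $x_{j-2}+x_{j+2}\in\Z$, and $\cH_1$ is given by $x_{j-1}+x_{j+1}\in\Z$. A sum of two coordinates takes values in $[0,1]$ on $\Delta_1$, so the simplices are not cut.

The polytope $\Delta$ is cut by the five hyperplanes $\beta_j=0$ of $\cH_{-1}$, where $\beta_j=x_{j-2}+x_{j+2}-1$. The map $\beta=(\beta_0,\dots,\beta_4)$ is an affine isomorphism from the span of $\Delta$ onto $\{\sum\beta_j=-1\}$, and
\[
 \beta(a_j)=-e_j,\qquad\beta(b_j)=e_j-e_{j-2}-e_{j+2}.
\]
On $\Delta$ we have
\begin{equation}\label{eq:ineq}
 \beta_j+\beta_{j+2}=-x_{j+1}\le0,\qquad \beta_j+\beta_{j+1}+\beta_{j+3}=x_{j+3}-1\le0 .
\end{equation}
Let $x\in\Delta$ and $J=\{j:\beta_j(x)>0\}$. By the first inequality, $J$ has one of the forms listed in~(1). Comparing the values of $\beta$ on both sides, we find
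\[
 x=\sum_{j\in J}\beta_j(x)\,b_j+\sum_{j\notin J}c_j\,a_j,\qquad c_j=-\beta_j(x)-\sum_{k\in J\cap\{j-2,\,j+2\}}\beta_k(x).
\]
The coefficients add up to $1$, and they are non-negative by~\eqref{eq:ineq}. Conversely, the points of $\sigma_J$ are affinely independent, and they satisfy $\beta_j\ge0$ for $j\in J$ and $\beta_j\le0$ for $j\notin J$. This proves~(1).

The permutation $e_i\mapsto e_{2i}$ preserves $\Delta$, exchanges $\cH_{-1}$ and $\cH_1$, and sends $a_j$, $b_j$ to $b_{2j}$, $a_{2j}$. This gives~(2). The remaining subsets are $J=\{j-1,j+1\}$ and $J=\{j-1,j,j+1\}$, as claimed. The statement about all $\cT_n$ follows by applying $\theta$.
\end{proof}

\begin{Lemma}\label{lem:edges}
No edge belongs to four consecutive triangulations $\cT_n$.
\end{Lemma}

\begin{proof}
Put $\delta=e_1-e_{-1}$. Then $\theta\delta=e_2-e_{-2}$ and $\theta^2\delta=a_2-a_{-2}$. By Lemma~\ref{lem:tri}, the vector of an edge of $\cT_{-1}$ is either $e_i-e_k$ or $\pm(a_{j+2}-a_{j-2})$. It is thus $\pm\zeta^j\theta^m\delta$ with $0\le m\le2$. For an edge of $\cT_n$ we get the same expression with $|m+n|\le1$. The vector determines $m$, because $\Lambda\otimes\mathbb Q$ is a line over $\mathbb Q(\zeta)$ and $\theta$ is not a root of unity. At most three values of $n$ are possible.
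\end{proof}

\subsection{Lifting a cell}

Let $q(v)=\sum v_iv_{i+1}$ for $v\in\Lambda$. For a cell $c$ of $\cD_0$, let $\hat c\subset V\times\R$ be the convex hull of the points $(v,q(v))$, where $v$ runs over the vertices of $c$. The part of $\hat c$ lying over a face $c'$ is $\hat c'$, so these polytopes fit together.

The function $q$ is invariant under $D$ and $-1$, and a translation changes it by an affine function. Hence, for every big cell $c$, the polytope $\hat c$ is equivalent to
\[
 P=\operatorname{conv}\{(a_j,0),\ (b_j,1):\ j\in\Z/5\}
\]
by an affine map which restricts to a translation on each vertical line. We write $\hat\sigma_J$ and $\hat Q_j$ for the convex hulls of the corresponding vertices of $P$.

\begin{Proposition}\label{prop:P}
The polytope $P$ has dimension $5$. The $32$ simplices $\hat\sigma_J$ form a triangulation of $\partial P$, isomorphic to the boundary complex of the cross-polytope. The lower boundary of $P$ consists of the lifts of the simplices of $\cT_{-1}$, and the upper boundary of those of $\cT_0$. The only faces of the triangulation contained in neither are the five tetrahedra $\hat Q_j$ and the ten facets which contain them.
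\end{Proposition}

\begin{proof}
The function $\sum_j\max(\beta_j,0)$ is convex. It equals $0$ at each $a_j$ and $1$ at each $b_j$, and its domains of linearity in $\Delta$ are the simplices of $\cT_{-1}$. Its graph is therefore the lower boundary of $P$. The symmetry $e_i\mapsto e_{2i}$, combined with the reversal of the vertical coordinate, gives the upper boundary. The two triangulations differ, so $\dim P=5$.

The other facets of $P$ lie over facets of $\Delta$. A tetrahedron lifts to a tetrahedron, so only the octahedra contribute. The two diagonals of $Q_j$ lift to heights $0$ and $1$, and hence $\hat Q_j$ is a tetrahedron. The lift of $[a_j,b_j]$ crosses it transversally at its barycentre, which has height $1/2$. The lifted octahedron is thus a bipyramid over $\hat Q_j$. Cutting it along $\hat Q_j$ gives two simplices and does not change its boundary. By Lemma~\ref{lem:tri}, the facets of the resulting triangulation are exactly the $\hat\sigma_J$. The assignment $a_j\mapsto-e_j$, $b_j\mapsto e_j$ identifies it with the boundary of the cross-polytope.

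Finally, let $J$ be $\{j-1,j+1\}$ or $\{j-1,j,j+1\}$. A face of $\hat\sigma_J$ which omits $a_{j\pm2}$ lies in $\hat\sigma_{J\cup\{j\pm2\}}$, an upper facet. A face which omits $b_{j\pm1}$ lies in $\hat\sigma_{J\setminus\{j\pm1\}}$, a lower facet.
\end{proof}

The subdivision of a bipyramid is determined by the unique affine relation between its six vertices. It is therefore the same for the two big cells containing the octahedron.

\section{Geometric description of the mapping torus}\label{sec:geom}

\subsection{Stacking the layers}

Let $w(x)$ be the length of the vertical segment of $\bigcup\hat c$ lying over $x\in V$. This is a continuous, piecewise linear, non-negative function, invariant under $\Lambda\rtimes D$. Proposition~\ref{prop:P} implies that
\begin{equation}\label{eq:zero}
 \{w=0\}\ \text{is the union of the simplices common to $\cT_{-1}$ and $\cT_0$.}
\end{equation}
Define functions $h_n$ on $V$ by $h_0=0$ and $h_n-h_{n-1}=w\circ\theta^n$. If $h_{n+3}(x)=h_n(x)$, then by~\eqref{eq:zero} the open simplex containing $x$ is the same in $\cT_n,\dots,\cT_{n+3}$. By Lemma~\ref{lem:edges} it is a vertex. Therefore
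\begin{equation}\label{eq:gap}
 h_{n+3}>h_n\qquad\text{on }V\setminus\Lambda .
\end{equation}

\begin{Definition}
The $n$-th \emph{layer} is the set of $(x,h)$ with $x\in V\setminus\Lambda$ and $h_{n-1}(x)\le h\le h_n(x)$. We denote by $Z$ the union of all layers. A \emph{tile} is the part of the $n$-th layer lying over a big cell of $\cD_n$.
\end{Definition}

By~\eqref{eq:gap}, the set $Z$ is open in $V\times\R$, and the layers are locally finite in it. The group $\Lambda\rtimes D$ acts on $Z$ through the first coordinate. Since $h_n\circ\theta=h_{n+1}-h_1$, the map
\[
 \Theta(x,h)=(\theta x,\ h-h_1(x))
\]
sends each layer to the preceding one.

\begin{Lemma}\label{lem:homeo}
There is a $\Lambda\rtimes D$-equivariant homeomorphism $Z\to(V\setminus\Lambda)\times\R$ which preserves the first coordinate and conjugates $\Theta$ to $(x,t)\mapsto(\theta x,t-1)$.
\end{Lemma}

\begin{proof}
Put
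\[
 r_n=\min\Big(1,\max\Big(0,\frac{h-h_n}{h_{n+3}-h_n}\Big)\Big),\qquad t=\sum_{n\ge0}r_n-\sum_{n<0}(1-r_n).
\]
The sums are locally finite on $Z$. The function $t$ is continuous and invariant under $\Lambda\rtimes D$. On each vertical fibre of $Z$ it is strictly increasing and onto $\R$. Hence $(x,h)\mapsto(x,t)$ is a continuous bijection between $5$-manifolds, and so a homeomorphism. From $r_n\circ\Theta=r_{n+1}$ we get $t\circ\Theta=t-1$.
\end{proof}

From now on we regard $Y$, $Y'$ and $X$ as quotients of $Z$. A power of $\Theta$, followed by a translation on each vertical line, identifies a tile with some $\hat c$ minus its vertices. This identification is PL, and it gives the tile the faces of Proposition~\ref{prop:P}. A face is \emph{horizontal} if it is the graph of some $h_n$ over a simplex of $\cT_n$. A ridge which is not horizontal is a copy of some $\hat Q_j$, and we call it \emph{special}.

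\begin{Lemma}\label{lem:tiling}
The tiles cover $Z$ and meet face to face, the identifications between faces being affine. The union of the special ridges is $\tilde B=\{(x,h)\in Z:x\in\Pi\}$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:gap}, every point of $Z$ lies in a vertical segment of positive length of some layer. Such a segment lies in a tile, since $w$ vanishes on the simplices of $\cD_0$. Inside one layer the tiles meet face to face by construction. Tiles from different layers can only meet in horizontal faces. Suppose that the graphs of $h_n$ and $h_m$ meet over $x$. By~\eqref{eq:zero}, the open simplex containing $x$ is the same in all the intermediate triangulations, and $h_n=h_m$ on it. The two open faces therefore coincide, and their affine structures are both induced from $V$.

The set $\Pi$ is invariant under $\Lambda$, $\theta$ and $-1$. Moreover $\Pi_j$ is defined by $x_j\in\Z$ and $x_{j-1}+x_{j+1}\in\Z$. In $\Delta$ these conditions give the vertices $a_j$ and $b_j$, the square $Q_j$, and a subset of the tetrahedron $x_j=1$, on which $w=0$. The part of $P$ over $Q_j$ is $\hat Q_j$. So the special ridges lie in $\tilde B$, and every vertical segment of positive length of a layer which lies over $\Pi$ is contained in a special ridge.
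\end{proof}

\subsection{The valence of the ridges}

\begin{Proposition}\label{prop:valence}
A special ridge belongs to exactly two tiles. Every other ridge belongs to exactly three.
\end{Proposition}

\begin{proof}
The interior of a special ridge meets only one layer, and it lies over the interior of an octahedron. The octahedron belongs to two big cells, which proves the first claim.

Now consider a horizontal ridge, lying over a tetrahedron $\tau$ of some $\cT_n$. By Lemma~\ref{lem:parallel}, the hyperplane spanned by $\tau$ belongs to exactly one family. After applying a power of $\Theta$, we may assume that this family is $\cH_0$. Then $\tau$ can only belong to $\cT_{-1}$ and $\cT_0$. If it belongs to both, the two graphs over it coincide by~\eqref{eq:zero}. The tiles containing our ridge thus correspond to the pairs $(n,c)$, where $\tau\in\cT_{n-1}\cup\cT_n$ and $c$ is a big cell of $\cD_n$ containing $\tau$.

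Suppose that $\tau\in\cT_0$. Since $\tau$ lies in no hyperplane of $\cH_1$, it meets the interior of exactly one $4$-cell of $\cD_1$. This cell is subdivided in $\cT_0$, so it is big. Hence $n=1$ contributes one tile if $\tau\in\cT_0$, and none otherwise. In the same way, $n=-1$ contributes one tile if $\tau\in\cT_{-1}$, and none otherwise. Finally, $\tau$ is contained in a $3$-cell of $\cD_0$, and there are two cases.
\begin{itemize}
\item The cell is a tetrahedron. Then $\tau$ belongs to both triangulations, and to one big cell of $\cD_0$. The number of tiles is $1+1+1$.
\item The cell is an octahedron. Then $\tau$ belongs to two big cells of $\cD_0$. Its four vertices include the ends of a diagonal. By Lemma~\ref{lem:tri}, no diagonal is an edge of both $\cT_{-1}$ and $\cT_0$. So $\tau$ belongs to only one of them, and the number of tiles is $2+1$.\qedhere
\end{itemize}
\end{proof}

\section{Final details on the main results}\label{sec:final}

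\subsection{The hyperbolic structures}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Extend the simplicial isomorphism of Proposition~\ref{prop:P} to the interior of $P$ by coning from the barycentre of the vertices. This identifies each tile with $C$ by a PL homeomorphism, and gives it a hyperbolic metric. By Lemma~\ref{lem:tiling}, the gluing maps are restrictions of symmetries of $C$. The groups $\Lambda\rtimes D$ and $\langle\Theta\rangle$ respect the triangulations and the coning, so they act by isometries.

By Lemma~\ref{lem:angle} and Proposition~\ref{prop:valence}, the total angle is $4\pi/3$ around a special ridge and $2\pi$ around any other. The tiles are PL subsets of the open set $Z\subset V\times\R$. Lemma~\ref{lem:glue} therefore shows that $Z\setminus\tilde B$ is a hyperbolic manifold.

Let $z\in\tilde B$. By Lemma~\ref{lem:stab}, its stabilizer in $G$ is generated by an involution $g$. In suitable affine coordinates around $z$, the pair $(Z,\tilde B)$ is $(\R^2\times\R^3,\,0\times\R^3)$ and $g=(-1,\mathrm{id})$. The involution preserves no tile, since it would then fix the centre of that tile, which is not in $\tilde B$.

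Divide a small invariant ball around $z$ by $g$, and let $U$ be the triple cyclic cover of the quotient, ramified along the image of $\tilde B$. Then $U$ is a PL manifold glued from pieces of tiles. The angle around a special ridge is now $3\cdot\frac12\cdot\frac{4\pi}{3}=2\pi$, and the other angles are unchanged. By Lemma~\ref{lem:glue}, $U$ is a hyperbolic manifold. The deck group acts on it isometrically, with a fixed set of dimension $3$. Hence this set is totally geodesic, and the deck group is generated by the rotation of angle $2\pi/3$ about it. This proves that $X$ is a hyperbolic orbifold with angle $2\pi/3$ along $\Sigma$. It also proves that $\tilde B$ is totally geodesic in $Z$, with cone angle $4\pi/3$.

There are two tiles modulo $\Lambda\rtimes\Z$, so $Y$ and $X$ have finite volume. Choose small disjoint horoballs at the ten vertices of $C$, permuted by its symmetry group. They are matched by the gluing maps. The depth inside these horoballs, extended by zero, is then a proper $1$-Lipschitz function on both $Y$ and $X$. Both spaces are therefore complete. The fibration is given by Proposition~\ref{prop:bundle}.
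\end{proof}

\subsection{Transferring the fibration}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A complete hyperbolic orbifold is the quotient of hyperbolic space by a discrete group~\cite[Chapter~13]{ThurstonNotes}. Thus $X=\Hy^5/\Gamma$ for a lattice $\Gamma$. By Selberg's lemma there is a finite orbifold cover $M\to X$ with $M$ a connected manifold. The preimage $S$ of $\Sigma$ is a properly embedded totally geodesic $3$-manifold.

Both $M\setminus S$ and the preimage of $Y\setminus B$ in $Y'$ are finite unramified covers of $X\setminus\Sigma$. Let $N^\circ$ be a connected component of their fibre product. By~\eqref{eq:corr}, it covers $M\setminus S$ with degree at most $10$, and it is a finite cover of $Y\setminus B$. Hence $N^\circ\to\cG$ is a fibre bundle. The connected components of its fibres are parametrized by a finite cover $\cG'$ of $\cG$, and $N^\circ\to\cG'$ is the required bundle.

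The fibre has free fundamental group, and $\pi_1(\cG')$ is free-by-cyclic. Since $\cG'$ is aspherical, $\pi_1(N^\circ)$ is poly-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The ramification indices of $M\to X$ and $Y'\to X$ along $\Sigma$ are $3$ and $2$. The metric completion $N_1$ of $N^\circ$ is therefore a manifold, ramified over $X$ with index $6$. It is ramified with index $2$ over $M$ along the whole preimage of $S$, and with index $3$ over $Y$ along the whole preimage of $B$. Consequently $\pi_1(N_1)$ has finite index in the orbifold group
\[
 E=\pi_1(Y\setminus B)\big/\langle\!\langle\mu_0^3,\dots,\mu_4^3\rangle\!\rangle ,
\]
where $\mu_j$ is a meridian of $B_j$.

Proposition~\ref{prop:bundle} gives an exact sequence
\[
 1\longrightarrow F\longrightarrow\pi_1(Y\setminus B)\longrightarrow\pi_1(\cG)\longrightarrow1,
\]
with $F$ free of rank $5$. The meridians $\mu_1,\dots,\mu_4$ belong to $F$. The meridian $\mu_0$ maps to a loop $\gamma$ around the puncture of $T^2\setminus0$. The image $\bar F$ of $F$ in $E$ is thus a finitely generated normal subgroup, and
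\[
 E/\bar F=\pi_1(\cG)/\langle\!\langle\gamma^3\rangle\!\rangle .
\]
The group $\bar F$ is infinite, because its image in $\pi_1(Y)=\Lambda\rtimes\Z$ is $\pi_1(T_0)\cong\Z^2$.

The quotient $E/\bar F$ is the orbifold group of the mapping torus of $A$ acting on a torus with one cone point of order $3$. This $2$-orbifold is finitely covered by a closed surface of genus at least two, and some power of $A$ lifts to a pseudo-Anosov homeomorphism of that surface. The mapping torus of a pseudo-Anosov homeomorphism is hyperbolic~\cite{ThurstonII}. So $E/\bar F$ has a subgroup of finite index which is the fundamental group of a closed hyperbolic $3$-manifold.

Let $N\to N_1$ be the finite unramified cover defined by the preimage of this subgroup. The image of $\pi_1(N)$ in $E/\bar F$ is $\pi_1(Q)$ for a closed hyperbolic $3$-manifold $Q$. The kernel $K=\bar F\cap\pi_1(N)$ has finite index in $\bar F$, so it is infinite and finitely generated.

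The metric pulled back to $N$ is complete and has finite volume. It is hyperbolic away from a totally geodesic submanifold of codimension two, along which the cone angle is $4\pi$. The link of a singular point is the spherical join of a round $2$-sphere and a circle of length $4\pi$, which is $\mathrm{CAT}(1)$. Hence $N$ is locally $\mathrm{CAT}(-1)$ by Berestovskii's theorem~\cite[II.3.14--3.15]{BH}.
\end{proof}

\end{document}
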